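\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A convex, globally convergent variance minimization technique for optimizing many--body wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a Monte Carlo scheme for optimizing linear Jastrow parameters which uses no weighting factors and converges from any starting point. The unweighted variance of the local energy, the standard objective function for this purpose, is shown to have $2^P$ local minima in a $P$--parameter model, even with perfect sampling. We replace it by a convex function built from the same sums over configurations. If the trial family contains an eigenstate, a single convex minimization recovers it. Otherwise, regenerating the configurations leads geometrically to an energy which exceeds the best in the family by an amount controlled by the variance of the best wave function. The constants are independent of the numbers of particles and parameters for one--body Jastrow factors in crystals and for weakly correlated Nosanow--Jastrow functions. For two--body Jastrow factors with bounded insertion cost, a single polynomially large sample from the bare determinant gives a global error bound. Outlying local energies need not be limited.
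\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The efficiency of variational and diffusion quantum Monte Carlo calculations depends on the quality of the trial wave function. For a system of $N$ electrons this usually has the Slater--Jastrow form
\begin{equation}
\Phi(\alpha)=D\,\exp\Big[\sum_{k=1}^{P}\alpha_kJ_k\Big],
\label{Phi}
\end{equation}
where $D$ contains the determinants and any fixed correlation factor, and the $J_k$ are correlation functions. The parameters $\alpha_k$ have to be found from a finite set of configurations, generated with other parameter values $\alpha_0$.

Kent, Needs, and Rajagopal~\cite{knr} traced the instability of this procedure in large systems to the weights $\Phi^2(\alpha)/\Phi^2(\alpha_0)$, which vary exponentially with $N$. They recommended minimizing the unweighted variance of the local energy, limiting the outlying energies, and regenerating the configurations until the parameters settle. This became standard practice~\cite{bressanini}. Neither their analysis nor, to our knowledge, any later one guarantees that the minimum found is the right one, or that regeneration converges to it.

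Our aims are (i) to show that both variance and energy minimization can be trapped when the sampling is perfect and the exact wave function is available, and (ii) to construct a scheme which cannot be trapped, with bounds on its error and on the number of configurations it needs. The objective function is introduced in Section~\ref{objective}. Finite sampling is treated in Section~\ref{finite} and regeneration in Section~\ref{regen}. In Section~\ref{tests} we give the counterexamples and evaluate our bounds for large systems, and Section~\ref{conclusions} contains our conclusions. All of the results are analytic.

\section{The Objective Function}
\label{objective}

We use periodic boundary conditions and $\hat H=-\frac12\nabla^2+V$, where $V$ is a local potential and $\nabla$ acts on all coordinates. The function $D$ is real, and its second derivatives and $\hat HD$ are square integrable. The $J_k$ are real and smooth. The parameters lie in a compact convex set $\Omega$, on which $|\alpha|\le a$. The mean and standard deviation of a function $g$ in the normalized distribution $\Phi^2(\alpha)$ are written $\av g_\alpha$ and $\sigma_\alpha(g)$. Its unweighted mean and standard deviation over a given set of $N_s$ configurations are $\bar g$ and $s(g)=(\overline{g^2}-\bar g^2)^{1/2}$.

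The local energy, $E_{\rm L}=\Phi^{-1}\hat H\Phi$, is quadratic in the parameters:
\begin{equation}
E_{\rm L}(\alpha)=E_{\rm L}(0)-\alpha\cdot\ell-\alpha^T\Gamma\alpha,\qquad
\ell_k=\tfrac12\nabla^2J_k+\frac{\nabla D}{D}\cdot\nabla J_k,\qquad
\Gamma_{kl}=\tfrac12\nabla J_k\cdot\nabla J_l .
\label{EL}
\end{equation}
The variational energy is $E_{\rm V}(\alpha)=\av{E_{\rm L}(\alpha)}_\alpha$, and the objective function of Ref.~\cite{knr} is $C(\alpha)=s(E_{\rm L}(\alpha))^2$. We put $G(\alpha)=\av\Gamma_\alpha$ and assume that redundant $J_k$ have been removed, so that $G$ is positive definite.

Drummond and Needs~\cite{dn} accelerated the minimization of $C$ by using the fact that it is a quartic polynomial. In extensive searches they found several minima only when the sampling was very poor. The same function, with configurations drawn from $D^2$, is now used to optimize transcorrelated Hamiltonians~\cite{haupt,filip}. The heavy tails of the local energy~\cite{trail} have prompted more robust measures of its spread~\cite{bmm,bressanini}. Energy minimization has been made practical by stochastic reconfiguration~\cite{sorella} and the linear method~\cite{nightingale,umrigar}, and there are convergence proofs for stochastic energy minimization with general parameters~\cite{abrahamsen}, including the case of heavy tails~\cite{grohs}. These are local methods, and they give no control over which stationary point is reached.

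We make two changes to $C$. First, the products $\alpha_k\alpha_l$ are replaced by the elements of an independent symmetric matrix $X$. This gives a relaxed local energy
\begin{equation}
r(\alpha,X)=E_{\rm L}(0)-\alpha\cdot\ell-\tr X\Gamma ,
\end{equation}
defined on the set
\begin{equation}
K=\{(\alpha,X):\ \alpha\in\Omega,\quad S\equiv X-\alpha\alpha^T\succeq0,\quad \tr X\le a^2\}.
\end{equation}
Here $S\succeq0$ means that $S$ is positive semidefinite. Secondly, we {\it subtract} the unweighted energy. The new objective function is
\begin{equation}
F(\alpha,X)=\lambda\,s(r)+\frac{s(r)^2}{2\tau}-\bar r ,
\label{F}
\end{equation}
where $\lambda>0$ is a number and $0<\tau\le\infty$ is an energy. We denote a minimizer by $(\hat\alpha,\hat X)$ and use $\Phi(\hat\alpha)$ as the optimized wave function.

The function $r$ is affine in $(\alpha,X)$ and $s$ is a seminorm, so $F$ is convex. The set $K$ is compact and convex, because $S\succeq0$ is equivalent to
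$\left(\begin{smallmatrix}1&\alpha^T\\ \alpha&X\end{smallmatrix}\right)\succeq0$.
If $\Omega$ is a ball or a polytope, minimizing $F$ is a semidefinite program of size polynomial in $P$~\cite{vb}. Its data are the sample means and covariances of $E_{\rm L}(0)$, $\ell$ and $\Gamma$, which are the sums already accumulated in Ref.~\cite{dn}.

The ingredients have precedents. The replacement of $\alpha\alpha^T$ by $X$ is the standard semidefinite relaxation~\cite{vb}. Raising the local energy is the principle behind Barta's lower bound~\cite{barta}, whose optimization was studied by Mouchet~\cite{mouchet} and Handy~\cite{handy}. In control theory, maximizing over subsolutions selects the physical root of a Riccati equation~\cite{willems}, and it underlies approximate linear programming~\cite{dfvr} and sampled sum--of--squares methods~\cite{berthier}. What is new here is the objective function of Eq.~\ref{F} for many--body wave functions, and the guarantees which follow.

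The unweighted energy was rejected as an objective function in Refs.~\cite{knr,dn} because it has a maximum at the parameters used for the sampling. We turn this property to advantage. Let $\alpha_*$ be any point of $\Omega$, for example the one of lowest energy. It enters only the analysis, and we abbreviate $\av{\cdot}_{\alpha_*}$ to $\av{\cdot}_*$. Because
\[
\Phi^2(\alpha_*)\,[\ell_k+2(\Gamma\alpha_*)_k]=\tfrac12\nabla\cdot[\Phi^2(\alpha_*)\nabla J_k]
\]
integrates to zero, we have $\av\ell_*=-2G(\alpha_*)\alpha_*$. Substitution in Eq.~\ref{EL} gives
\begin{equation}
\av{E_{\rm L}(\alpha_*)-r(\alpha,X)}_*=d(\alpha)^2+\tr SG(\alpha_*),\qquad
d(\alpha)^2\equiv(\alpha-\alpha_*)^TG(\alpha_*)(\alpha-\alpha_*).
\label{identity}
\end{equation}
Both terms on the right are non--negative. Setting $S=0$ and exchanging $\alpha$ and $\alpha_*$ gives
\begin{equation}
E_{\rm V}(\alpha)-E_{\rm V}(\alpha_*)=\av{E_{\rm L}(\alpha_*)}_\alpha-\av{E_{\rm L}(\alpha_*)}_*+(\alpha-\alpha_*)^TG(\alpha)(\alpha-\alpha_*).
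\label{energy}
\end{equation}

We cannot sample $\Phi^2(\alpha_*)$, and we do not wish to reach it by weighting. We need only a bound on the resulting error, measured in standard deviations. Suppose that numbers $\hat\kappa,\omega\ge0$ satisfy
\begin{equation}
\av g_*-\bar g\le\hat\kappa\,[s(g)+\omega]
\quad\hbox{for all }g=E_{\rm L}(\alpha_*)-r(\alpha,X),\ (\alpha,X)\in K.
\label{shift}
\end{equation}
Put $s_*=s(E_{\rm L}(\alpha_*))$, $\epsilon_s=s_*+\omega$, $\hat r=r(\hat\alpha,\hat X)$, $\hat s=s(\hat r)$ and $\hat S=\hat X-\hat\alpha\hat\alpha^T$. {\it Then every minimizer of $F$ satisfies}
\begin{equation}
d(\hat\alpha)^2+\tr\hat SG(\alpha_*)+(\lambda-\hat\kappa)\hat s+\frac{\hat s^2}{2\tau}
\le(\lambda+\hat\kappa)\epsilon_s+\frac{\epsilon_s^2}{2\tau}.
\label{master}
\end{equation}
To see this, take $g=E_{\rm L}(\alpha_*)-\hat r$. Equations~\ref{identity} and~\ref{shift} show that the first two terms on the left sum to at most $\bar g+\hat\kappa(\epsilon_s+\hat s)$. The point $(\alpha_*,\alpha_*\alpha_*^T)$ lies in $K$, and comparing the values of $F$ there and at the minimum gives $\bar g\le\lambda(s_*-\hat s)+(s_*^2-\hat s^2)/2\tau$. Combining these inequalities proves Eq.~\ref{master}.

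If $\Phi(\alpha_*)$ is an eigenstate, $\omega=0$ and $\lambda\ge\hat\kappa$, the right side of Eq.~\ref{master} vanishes and $\hat\alpha=\alpha_*$. The zero--variance property therefore survives the inclusion of the unweighted energy. We have not assumed that the eigenstate is the ground state.

Equation~\ref{master} also compares the result with the global minimum of the quartic $C$. Take $\alpha_*$ to minimize $C$ on $\Omega$, with $\tau=\infty$, $\omega=0$ and $\lambda\ge2\hat\kappa$. Let $L$ be the largest value of $s(\tr S\Gamma)/\tr SG(\alpha_*)$ for non--zero $S\succeq0$. Since $E_{\rm L}(\hat\alpha)=\hat r+\tr\hat S\Gamma$, we obtain
\begin{equation}
C(\hat\alpha)^{1/2}\le\hat s+L\tr\hat SG(\alpha_*)\le\max(3,\tfrac32\lambda L)\,\min_{\Omega}C^{1/2}.
\end{equation}

\section{Effects of Finite Sampling}
\label{finite}

We now establish Eq.~\ref{shift}. Let $z=(\ell,\Gamma)$, and let ${\cal F}$ be the space of functions $g=c+\theta\cdot z$. Its dimension is at most
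\begin{equation}
n_F=\tfrac12(P+1)(P+2).
\end{equation}
The functions in Eq.~\ref{shift} belong to ${\cal F}$ and have $|\theta|\le2a(1+a)$. They do not involve $V$.

Consider first the case in which $D$ and the $J_k$ are real analytic and $\Phi(\alpha_*)$ is an eigenstate. {\it If $N_s\ge n_F$ configurations are drawn independently from any probability density, then with probability one $\hat\alpha=\alpha_*$ for all sufficiently large $\lambda$.} For $g\in{\cal F}$ the product $Dg$ is analytic, so a non--zero $g$ vanishes only on a set of measure zero. Each new configuration therefore lowers by one the dimension of the subspace of ${\cal F}$ which vanishes on the sample, until that subspace is trivial. Thus $s(g)=0$ only for constant $g$. The linear functional $\av g_*-\bar g$ vanishes on constants, so Eq.~\ref{shift} holds with $\omega=0$ and a finite $\hat\kappa$, and Eq.~\ref{master} gives the result.

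In this case $\lambda$ can be eliminated by maximizing $\bar r$ over $K$ subject to $s(r)=0$. At the maximum $g=E_{\rm L}(\alpha_*)-r$ is a non--positive constant, and Eq.~\ref{identity} forces $\alpha=\alpha_*$.

For inexact wave functions we need the size of $\hat\kappa$. Let the configurations be drawn independently from $\Phi^2(\alpha_0)$, and define $\kappa$ as the smallest number for which
\begin{equation}
|\av g_*-\av g_{\alpha_0}|\le\kappa\,\sigma_{\alpha_0}(g)\quad\hbox{for all }g\in{\cal F}.
\label{kappa}
\end{equation}
Choose a tolerance $\zeta\ge0$, and put
\begin{equation}
\|g\|_\zeta^2=\av{g^2}_{\alpha_0}+\zeta^2|\theta|^2,\qquad
M=\max_{g}\frac{\av{|g|^{5/2}}_{\alpha_0}^{2/5}}{\|g\|_\zeta}\ge1 .
\end{equation}
For $\zeta>0$ we identify $g$ with its coefficients $(c,\theta)$. We use the power $5/2$ because the nodes generally make the third moment infinite~\cite{trail}. {\it If}
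\begin{equation}
N_s\ge2.5\times10^4\,M^{10}\,n_F\ln(n_F/\eta),
\label{Ns}
\end{equation}
{\it then, with probability at least $1-\eta$, Eq.~\ref{shift} holds for every $\alpha_*$ with}
\begin{equation}
\hat\kappa=[2(1+\kappa^2)]^{1/2},\qquad \omega=2a(1+a)\zeta .
\label{khat}
\end{equation}

The reason is that we need only a lower bound on the sample variance, and outlying values cannot spoil a lower bound. This observation is familiar in statistics~\cite{oliveira}. Let $v$ be the vector of functions in a basis which is orthonormal for $\|\cdot\|_\zeta$. Then $\av{vv^T}_{\alpha_0}+\Lambda=I$, where $\Lambda\succeq0$ is the matrix of the form $\zeta^2|\theta|^2$, and hence $\av{|v|^2}_{\alpha_0}\le n_F$. Put $t_0=1024M^{10}n_F$. For a unit vector $u$, the H\"older and Markov inequalities give
\[
\av{(u\cdot v)^2\,1_{|v|^2>t_0}}_{\alpha_0}\le M^2(n_F/t_0)^{1/5}=\tfrac14 .
\]
The random matrix $vv^T1_{|v|^2\le t_0}+\Lambda$ therefore has mean at least $\frac34I$ and norm at most $t_0+1$.

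We apply the matrix Chernoff bound~\cite{tropp}. For a sum of independent positive semidefinite matrices of order $n$ and norm at most $R$, whose mean has least eigenvalue $\mu$, it states that the least eigenvalue of the sum falls below $(1-t)\mu$ with probability at most $n\exp(-t^2\mu/2R)$. With $t=1/3$ the failure probability is at most $n_F\exp[-N_s/24(t_0+1)]\le\eta$. Restoring the discarded terms only increases the sum, so that
\begin{equation}
\overline{g^2}+\zeta^2|\theta|^2\ge\tfrac12\|g\|_\zeta^2\quad\hbox{for all }g\in{\cal F}.
\label{good}
\end{equation}
Applied to $g-\bar g$, this gives
\[
\sigma_{\alpha_0}(g)^2+(\av g_{\alpha_0}-\bar g)^2\le2s(g)^2+\zeta^2|\theta|^2 .
\]
Finally, $|\av g_*-\bar g|\le\kappa\sigma_{\alpha_0}(g)+|\av g_{\alpha_0}-\bar g|$, and the Cauchy--Schwarz inequality yields Eq.~\ref{khat}. The truncation at $t_0$ occurs only in the proof, and no local energy is altered in the calculation.

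It remains to bound $M$. Let $Z=\av{|z|^{5/2}}_{\alpha_0}^{2/5}$. Writing $g=\av g_{\alpha_0}+\theta\cdot(z-\av z_{\alpha_0})$ shows that
\begin{equation}
M\le1+2Z/\zeta .
\label{M}
\end{equation}
The only unbounded quantities in $z$ are the components $\Phi'/\Phi$ of the drift velocity, where $\Phi=\Phi(\alpha_0)$ is normalized and the prime denotes differentiation with respect to one coordinate. They satisfy
\begin{equation}
\av{|\Phi'/\Phi|^{5/2}}_{\alpha_0}\le3\|\Phi''\|^{5/4},
\label{drift}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. To prove this, let $h(t)=\int_0^t(u^2+\delta^2)^{-1/4}du$, so that $|h(t)|\le2|t|^{1/2}$. Integration by parts and H\"older's inequality give
\[
\int\frac{|\Phi'|^{5/2}}{(\Phi^2+\delta^2)^{1/4}}
=-\frac32\int h(\Phi)\,|\Phi'|^{1/2}\Phi''
\le3\|\Phi\|^{1/2}\|\Phi'\|^{1/2}\|\Phi''\| .
\]
We let $\delta\to0$ and use $\|\Phi'\|^2\le\|\Phi\|\,\|\Phi''\|$.

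Thus $M$ is finite for any nodal surface, even when $\zeta=0$. For $\omega>0$, Eqs.~\ref{Ns}, \ref{M} and~\ref{drift} show that the number of configurations required is polynomial in $N$, $P$, $a$, $1/\omega$, $\|\Phi''\|$ and the bounds on the first two derivatives of the $J_k$. For a single determinant, $\|\Phi''\|^2$ is just the average of the corresponding quantity over the orbitals. The number of configurations does not depend on the overlap between $\Phi(\alpha_0)$ and $\Phi(\alpha_*)$.

\section{Regenerating the Configurations}
\label{regen}

We now generate a fresh sample from $\Phi^2(\alpha^{(n)})$, minimize $F$, and take the result as $\alpha^{(n+1)}$. The behaviour of this cycle is governed by three constants, $\beta\ge1$, $\gamma\ge1$ and $\Delta>0$, chosen so that
\begin{equation}
\sigma_\alpha(g)\le\beta\,\sigma_{\alpha'}(g),\qquad
G(\alpha)\preceq\gamma\,G(\alpha'),\qquad
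\sigma_\alpha(\delta\cdot J)^2\le\frac{\delta^TG(\alpha)\delta}{\Delta}
\label{constants}
\end{equation}
for all $\alpha,\alpha'\in\Omega$, all $g\in{\cal F}$ and all vectors $\delta$. The energy $\Delta$ is a lower bound on the Feynman excitation energies of the modes $\delta\cdot J$. Such constants exist for every finite system, because $\Omega$ is compact, the $J_k$ are bounded and $G$ is positive definite. We choose
\begin{equation}
\lambda=2,\qquad 0<\tau\le\frac{\Delta}{16\beta^2\gamma},
\label{tau}
\end{equation}
and take $N_s$ to satisfy Eq.~\ref{Ns} in each cycle. Let ${\cal G}_n$ be the event that Eq.~\ref{good} holds in each of the first $n$ cycles. Its probability is at least $1-n\eta$. We measure the quality of $\Phi(\alpha_*)$ by
\begin{equation}
\epsilon=\omega+\max_{\alpha\in\Omega}\sigma_\alpha(E_{\rm L}(\alpha_*)),
\end{equation}
and write $d_n=d(\alpha^{(n)})$.

Our main result is that, {\it for every starting point $\alpha^{(0)}\in\Omega$ and every $\alpha_*\in\Omega$,}
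\begin{equation}
{\mathbb E}\Big[1_{{\cal G}_n}\big(E_{\rm V}(\alpha^{(n)})-E_{\rm V}(\alpha_*)\big)\Big]
\le\gamma\Big[2^{1-n}d_0^2+16\,\epsilon+\frac{5\,\epsilon^2}{\tau}\Big],
\label{main}
\end{equation}
{\it where ${\mathbb E}$ averages over the samples. If $\Phi(\alpha_*)$ is an eigenstate and $\omega=0$, then on ${\cal G}_n$ we have $\alpha^{(n)}=\alpha_*$ exactly, once $n\ge1+\max[0,\log_2(d_0^2/4\tau)]$.}

This can be derived as follows. Along the line $\alpha_t=\alpha+t(\alpha_*-\alpha)$, the derivative of $\av g_{\alpha_t}$ is twice the covariance of $g$ and $(\alpha_*-\alpha)\cdot J$. Equation~\ref{constants} therefore gives, for any square--integrable $g$,
\begin{equation}
|\av g_*-\av g_\alpha|\le2(\gamma/\Delta)^{1/2}\,d(\alpha)\,\max_t\sigma_{\alpha_t}(g).
\label{path}
\end{equation}
For $g\in{\cal F}$ the last factor is at most $\beta\sigma_\alpha(g)$. When the sample is drawn from $\Phi^2(\alpha^{(n)})$ we consequently have
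\begin{equation}
\kappa^2\le4\beta^2\gamma\,d_n^2/\Delta\le d_n^2/4\tau .
\label{kd}
\end{equation}
On ${\cal G}_{n+1}$, Eq.~\ref{khat} gives $\hat\kappa\le\sqrt2(1+\kappa)$. The terms in $\hat s$ in Eq.~\ref{master} are then at least $-\sqrt2\kappa\hat s+\hat s^2/2\tau\ge-\tau\kappa^2$. Using $\sqrt2\kappa\epsilon_s\le\tau\kappa^2+\epsilon_s^2/2\tau$, we find
\begin{equation}
d_{n+1}^2\le2\tau\kappa^2+4\epsilon_s+\frac{\epsilon_s^2}{\tau}
\le\tfrac12d_n^2+4\epsilon_s+\frac{\epsilon_s^2}{\tau}.
\label{contract}
\end{equation}
The mean of a sample variance does not exceed the true variance. Given the earlier cycles, the mean of $\epsilon_s^2$ is therefore at most $\epsilon^2$. Iterating Eq.~\ref{contract} gives
\begin{equation}
{\mathbb E}[1_{{\cal G}_n}d_n^2]\le2^{-n}d_0^2+8\epsilon+2\epsilon^2/\tau .
\end{equation}
Next we insert Eq.~\ref{path}, with $g=E_{\rm L}(\alpha_*)$, into Eq.~\ref{energy}:
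\[
E_{\rm V}(\alpha^{(n)})-E_{\rm V}(\alpha_*)\le2\epsilon(\gamma/\Delta)^{1/2}d_n+\gamma d_n^2\le\epsilon^2/\Delta+2\gamma d_n^2 .
\]
Since $\Delta\ge16\tau$, Eq.~\ref{main} follows.

For an eigenstate with $\omega=0$ we have $\epsilon_s=0$, and $d_n^2$ is at least halved in each cycle. As soon as $d_n^2\le4\tau$, Eq.~\ref{kd} gives $\kappa\le1$ and $\hat\kappa\le2=\lambda$. By Eq.~\ref{master} the next cycle is exact, which completes the derivation.

In an extensive system $d_0^2$ and $\epsilon^2$ are proportional to $N$. Provided that $\beta$, $\gamma$ and $\Delta$ do not deteriorate with $N$, a number of cycles of order $\ln N$ removes the dependence on the starting point. The excess energy per electron is then at most a constant times the variance per electron of $\Phi(\alpha_*)$, plus a term of order $N^{-1/2}$.

\section{Tests on Model Systems}
\label{tests}

First we show that the convexity is needed. We take an odd number of free spinless fermions on a ring of circumference $2\pi$. The ground state is $D=\prod_{i<j}\sin[(x_i-x_j)/2]$, with energy $E_0$. We use the plane--wave pair functions
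\begin{equation}
J_k=|p_k|^2/k,\qquad p_k=\sum_je^{{\rm i}kx_j},\qquad k=1,\dots,P,
\end{equation}
and sample the exact distribution $D^2$ perfectly. {\it If $N>152P^{7/2}$, the unweighted variance $C$ has at least $2^P$ local minima, only one of which is an eigenstate.}

Write ${\cal L}=\frac12\nabla^2+\nabla\ln|D|\cdot\nabla$, so that $\ell_k={\cal L}J_k$. Direct differentiation gives
\[
{\cal L}p_k=-\frac k2\Big[Np_k+\sum_{l=1}^{k-1}p_lp_{k-l}\Big]\quad(k>0),\qquad
\nabla p_k\cdot\nabla p_l=-kl\,p_{k+l},
\]
with $p_0=N$. Equation~\ref{EL} becomes
\begin{equation}
E_{\rm L}(\alpha)=E_0-N\sum_kk\alpha_k+N\sum_k\alpha_k(1-\alpha_k)|p_k|^2+Y,
\label{ring}
\end{equation}
where
\[
Y=\sum_{k=1}^P\alpha_k\,{\rm Re}\sum_{l=1}^{k-1}p_{-k}p_lp_{k-l}
+\frac12\sum_{\substack{0<|k|,|l|\le P\\ k+l\neq0}}{\rm sgn}(kl)\,\alpha_{|k|}\alpha_{|l|}\,p_{-k}p_{-l}p_{k+l}.
\]
The distribution $D^2$ is that of the eigenvalues of a random unitary matrix. The mean of $\prod_kp_k^{a_k}p_{-k}^{b_k}$ therefore equals its value for independent complex Gaussians with mean squares $k$, provided that $\sum ka_k$ and $\sum kb_k$ do not exceed $N$~\cite{de}. Since $N\ge4P$, the $|p_k|^2$ are uncorrelated with variances $k^2$, and each cubic monomial in $Y$ has mean square modulus at most $3!\times2P^3$. For $|\alpha_k|\le3/2$ the moduli of the coefficients in $Y$ sum to at most $\frac34P^2+\frac92P^2$. The standard deviation of $Y$ is thus at most $19P^{7/2}$, and
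\begin{equation}
\Big|C(\alpha)^{1/2}-N\Big[\sum_kk^2\alpha_k^2(1-\alpha_k)^2\Big]^{1/2}\Big|\le19P^{7/2}.
\end{equation}

Consider the $2^P$ cubes of unit side centred on the points of $\{0,1\}^P$. At each centre $C^{1/2}\le19P^{7/2}$. On each face some $|\alpha_k(1-\alpha_k)|$ is at least $1/4$, so that $C^{1/2}\ge N/4-19P^{7/2}$, which is larger. Every cube therefore has a local minimum in its interior. The inequality is strict, so the minima persist for all sufficiently large finite samples. Only $\alpha=0$ is an eigenstate, because for a second eigenstate Eq.~\ref{identity} would make each of the two energies lower than the other.

The uniqueness of the minimum observed in Ref.~\cite{dn} is therefore not a general property of $C$. The two values of each $\alpha_k$ are the two roots of the random phase approximation. In our relaxation they are joined by the segment $X_{kk}=\alpha_k\in[0,1]$, along which the leading fluctuations of $r$ vanish. The term $-\bar r$ in Eq.~\ref{F} then selects the physical end.

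Energy minimization can also be trapped. Take one free particle on the ring, with $D=1$ and the single function
\[
J=\cos x+m^{-1/2}h(x)\sin mx,\qquad h=h_0+(1-\cos x)^2 ,
\]
where $m$ is an integer and $h_0>0$. The exact solution is $\alpha=0$, and $E_{\rm V}=\frac12\alpha^2\av{J'^2}_\alpha$. As $m\to\infty$, uniformly for bounded $\alpha$,
\[
\frac{4E_{\rm V}}{m}\to f(\alpha)=\alpha^2\,\frac{\int h^2e^{2\alpha\cos x}dx}{\int e^{2\alpha\cos x}dx}.
\]
For $h_0=0$, Laplace's method gives $f=O(\alpha^{-2})$ at large $\alpha$. For small $h_0>0$ there is therefore an $\alpha_1>1$ with $f(\alpha_1)<f(1)$. Because $f\ge h_0^2\alpha^2$, there is also an $\alpha_2>\alpha_1$ with $f(\alpha_2)>f(\alpha_1)$. For large $m$ the energy thus has a local minimum in $(1,\alpha_2)$, lying at least $mh_0^2/8$ above the ground state. A method which only descends locally cannot leave it. The next result shows that our scheme converges in this example with a value of $\tau$ independent of $m$.

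We now evaluate the constants in Eq.~\ref{constants} for large systems, beginning with the class of wave functions tested in Ref.~\cite{knr}. Here $D$ is a single determinant of real spin orbitals, and the Jastrow exponent is $\sum_i\chi_\alpha({\bf r}_i)$, where $\chi_\alpha=\sum_k\alpha_k\chi_k$ has the periodicity of a crystal lattice. The electrons may interact. Let $q$ be the length of the shortest non--zero reciprocal lattice vector. Let $b$ bound the oscillation (maximum minus minimum) of $\chi_\alpha-\chi_{\alpha'}$ for $\alpha,\alpha'\in\Omega$. Suppose that the electron density of the starting wave function lies between $\rho_{\min}>0$ and $\rho_{\max}$. {\it Then we may take}
\begin{equation}
\beta=e^{b},\qquad\gamma=e^{2b},\qquad\Delta=\frac{e^{-4b}q^2\rho_{\min}}{2\rho_{\max}},
\label{onebody}
\end{equation}
{\it whatever the number of electrons, the number of parameters or the interaction.}

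Each $\Phi(\alpha)$ is a determinant, whose orthonormal orbitals we collect in a row vector $\varphi_\alpha$. With $h=\chi_\alpha-\chi_{\alpha'}$ we have $\varphi_\alpha=e^h\varphi_{\alpha'}B^{-1/2}$, where $B=\int\varphi_{\alpha'}^Te^{2h}\varphi_{\alpha'}$. The eigenvalues of $B$ lie between the extreme values of $e^{2h}$. The densities therefore obey $\rho_\alpha\le e^{2b}\rho_{\alpha'}$, and since $G_{kl}(\alpha)=\frac12\int\rho_\alpha\nabla\chi_k\cdot\nabla\chi_l$, this gives $\gamma$.

Each $g\in{\cal F}$ has the form $D^{-1}\sum_iO_iD$, where $O$ is a one--electron differential operator of first order. Put $O_\alpha=e^{\chi_\alpha}Oe^{-\chi_\alpha}$, and let $Q_\alpha$ project on to the orbitals which are empty in $\Phi(\alpha)$. A one--electron operator produces only single excitations, so $\sigma_\alpha(g)=\|Q_\alpha O_\alpha\varphi_\alpha\|$, where the squared norm is summed over the orbitals. Because $Q_\alpha e^h\varphi_{\alpha'}=0$,
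\[
Q_\alpha O_\alpha\varphi_\alpha=Q_\alpha e^h\,(Q_{\alpha'}O_{\alpha'}\varphi_{\alpha'})\,B^{-1/2},
\]
and taking norms gives $\beta$. Finally, if $\chi_0$ is the spatial average of $\chi_\delta$, the same formula for the variance and the Fourier expansion of $\chi_\delta$ give
\[
\sigma_\alpha(\delta\cdot J)^2\le\int\rho_\alpha(\chi_\delta-\chi_0)^2
\le\frac{e^{2b}\rho_{\max}}{q^2}\int|\nabla\chi_\delta|^2
\le\frac{2e^{4b}\rho_{\max}}{q^2\rho_{\min}}\,\delta^TG(\alpha)\delta ,
\]
which completes the proof of Eq.~\ref{onebody}.

The constants can also be independent of size when pair correlations are optimized. Consider a Nosanow--Jastrow function for a quantum crystal, in which the particles are labelled by their sites and $D=\prod_i\phi_i({\bf r}_i)$. The Jastrow exponent is a sum of pair terms $u_{ij}({\bf r}_i,{\bf r}_j)$ over bonds, with at most $\nu$ bonds at each site. Every bond may have its own parameters. Suppose that each $u_{ij}$ has oscillation at most $b$ throughout $\Omega$, with $\nu b<1$. Suppose also that the variance of any $h({\bf r})$ in the normalized distribution $\phi_i^2$ is at most $\int\phi_i^2|\nabla h|^2/2\Delta_0$, where $\Delta_0$ is the single--site gap. Put $n_c=\nu^2+1$ and $w=e^{2b\nu n_c}$. {\it Then we may take}
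\begin{equation}
\beta^2=\frac{n_cw^4}{1-\nu b},\qquad\gamma=w^2,\qquad\Delta=\frac{(1-\nu b)\Delta_0}{w^2}.
\label{nosanow}
\end{equation}

At most $\nu n_c$ bonds touch any set of $n_c$ or fewer sites. The conditional and marginal densities of such a set therefore lie within a factor $w$ of $\prod\phi_i^2$. This gives $\gamma$, because $|\nabla_i(\delta\cdot J)|^2$ depends only on site $i$ and its neighbours.

Let ${\rm Var}_i$ be the variance over ${\bf r}_i$ with the other particles fixed, and put ${\cal E}_\alpha(g)=\sum_i\av{{\rm Var}_i\,g}_\alpha$. Each $g\in{\cal F}$ is a sum of terms depending on one site and its neighbours. Hence ${\rm Var}_i\,g$ involves only the sites within two bonds of $i$, of which there are at most $n_c$. Comparing first the conditional and then the marginal densities gives ${\cal E}_\alpha\le w^4{\cal E}_{\alpha'}$.

The sites can be divided into $n_c$ classes whose members are at least three bonds apart. When the particles outside a class are fixed, those inside are independent and $g$ is a sum of functions of one of them at a time. The part of ${\cal E}_\alpha(g)$ belonging to each class is therefore at most $\sigma_\alpha(g)^2$, and ${\cal E}_\alpha(g)\le n_c\sigma_\alpha(g)^2$.

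For the reverse inequality we use Wu's theorem~\cite{wu}. If moving particle $j$ changes the conditional distribution of particle $i$ by at most $c_{ij}$ in total variation, and $\sum_jc_{ij}\le c<1$ for all $i$, it states that $\sigma_\alpha(g)^2\le{\cal E}_\alpha(g)/(1-c)$. Here such a move changes the logarithm of the conditional density by a function of oscillation at most $4b$. Thus $c_{ij}\le\tanh b\le b$ on each bond, and we may take $c=\nu b$. The three inequalities for ${\cal E}$ give $\beta$. The single--site bound gives ${\cal E}_\alpha(\delta\cdot J)\le w^2\delta^TG(\alpha)\delta/\Delta_0$, and Wu's theorem then gives $\Delta$.

Finally we consider an arbitrary single determinant $D$ of real spin orbitals, with one-- and two--body Jastrow terms of any strength, a pair interaction, and $N\ge4$. We use one sample, drawn from $D^2$. This distribution can be sampled directly, one electron at a time~\cite{hkpv}, so no Metropolis walk is required.

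Let $x$ denote the coordinates of $m$ electrons and $y$ those of the remainder. Let ${\cal J}(x,y)$ be the Jastrow exponent, and ${\cal J}(y)$ its value when the electrons $x$ are omitted. We assume that the insertion cost ${\cal J}(x,y)-{\cal J}(y)$ has oscillation at most $b$ for $m\le3$ and $\alpha\in\Omega$. Here $x$ is arbitrary, while $y$ ranges over the configurations of non--zero marginal density in $D^2$. The value of $b$ is independent of $N$ for bounded one--body terms and pair terms of order $1/N$. It is also independent of $N$ at fixed density, for bounded pair terms of finite range and truncated localized orbitals~\cite{whg}, because a ball which meets $n_0$ orbitals cannot hold more than $n_0$ electrons.

{\it Take $\tau=\infty$ and $\lambda=e^bN^3/3$, and let $N_s$ satisfy Eq.~\ref{Ns}. With probability at least $1-\eta$, for every $\alpha_*\in\Omega$,}
\begin{equation}
d(\hat\alpha)^2\le\tfrac23e^bN^3\,\epsilon',\qquad
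E_{\rm V}(\hat\alpha)\le E_{\rm V}(\alpha_*)+4e^{11b}N^{11}\,\epsilon',
\label{twobody}
\end{equation}
{\it where $\epsilon'$ is the larger of $\epsilon_s$ and $\sigma_0(E_{\rm L}(\alpha_*))$.} The powers of $N$ are crude. Their significance is that a polynomial has replaced the exponential cost of the weights, without any assumption about a gap or about the conditioning of the $J_k$.

To derive Eq.~\ref{twobody} we normalize $D$, include spin sums in the integrals, and use the Laplace expansion
\[
D(x,y)=n_m^{-1/2}\sum_If_I(x)D_I(y),\qquad n_m=\binom Nm .
\]
The $f_I$ and the $D_I$ are orthonormal sets of determinants of $m$ and $N-m$ occupied orbitals. Let $W\propto e^{2{\cal J}(x,y)}$ be scaled so that $\int WD^2=1$. By assumption there is a function $U(y)\propto e^{2{\cal J}(y)}$ with $U\le W\le wU$ wherever some $D_I(y)\ne0$, where now $w=e^{2b}$. The matrix $T_{II'}=\int UD_ID_{I'}\,dy$ satisfies
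\begin{equation}
(wn_m)^{-1}I\preceq T\preceq n_mI .
\label{T}
\end{equation}
The upper bound follows from $\tr T=n_m\int UD^2\le n_m$. For the lower bound, take a unit vector $c$ and form $f_c=\sum c_If_I$ and $D_c=\sum c_ID_I$. The antisymmetrizer ${\cal A}$ maps $f_cD_c$ to $n_m^{-1/2}D$. It is an orthogonal projector which commutes with $W$, and so $n_m^{-1}\le\int Wf_c^2D_c^2\le w\,c^TTc$.

Let $\Xi$ be a combination of at most $m$--fold excitations of $D$. We expand it in determinants and assign each one to a $D_I$ whose orbitals it contains. This gives $\Xi=n_m^{1/2}{\cal A}\sum_I\xi_I(x)D_I(y)$ with $\sum\|\xi_I\|^2=\|\Xi\|^2$. Equation~\ref{T} then yields
\begin{equation}
\int W\Xi^2\le n_mw\int\xi^TT\xi\,dx\le wn_m^2\|\Xi\|^2 .
\label{upper}
\end{equation}
If $g\in{\cal F}$, or $g=E_{\rm L}(\alpha_*)$, then $gD$ results from applying a three--electron operator to $D$. We may therefore use Eq.~\ref{upper} with $m=3$ and $\Xi=(g-\av g_0)D$:
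\begin{equation}
|\av g_\alpha-\av g_0|=\Big|\int WD\,\Xi\Big|\le\Big(\int W\Xi^2\Big)^{1/2}\le\tfrac16e^bN^3\sigma_0(g).
\label{ci}
\end{equation}
Thus $\kappa\le\lambda/2$ and $\hat\kappa\le\lambda$, and Eq.~\ref{master} gives the first part of Eq.~\ref{twobody}.

For the energy we also need $\gamma$. Let $\Xi$ be $D$ multiplied by a sum of one--electron functions. Write $\Xi=cD+\Xi_1$, where $\Xi_1$ contains the single excitations. Projecting the first electron on to the empty orbitals turns $\Xi$ into $N^{-1/2}\sum_I\xi_I(x)D_I(y)$. This projection commutes with $U(y)$, so Eq.~\ref{T} with $m=1$ gives
\[
\int W\Xi^2\ge\int U\Xi^2\ge\|\Xi_1\|^2/wN^2 .
\]
By the triangle inequality and Eq.~\ref{upper} applied to $\Xi_1$, we have $|c|\le(1+wN^2)(\int W\Xi^2)^{1/2}$. Altogether,
\begin{equation}
(5w^2N^4)^{-1}\|\Xi\|^2\le\int W\Xi^2\le wN^2\|\Xi\|^2 .
\label{both}
\end{equation}

Now fix the position and spin of the first electron. Then $D$ is proportional to a determinant of the other $N-1$ electrons, and each component of $\nabla_1(\delta\cdot J)$ is a sum of one--electron functions of them. By the assumption for $m=2$, Eq.~\ref{both} applies to the conditional averages of $|\nabla_1(\delta\cdot J)|^2$. By Eq.~\ref{T} with $m=1$, the densities of the first electron in $WD^2$ and in $D^2$ differ by at most a factor $wN$. Hence
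\[
(5w^3N^5)^{-1}G(0)\preceq G(\alpha)\preceq w^2N^3G(0),
\]
and we may take $\gamma=5e^{10b}N^8$. Equations~\ref{energy} and~\ref{ci} now give $E_{\rm V}(\hat\alpha)-E_{\rm V}(\alpha_*)\le\lambda\epsilon'+2\gamma\lambda\epsilon'$, which is the second part of Eq.~\ref{twobody}.

\section{Conclusions}
\label{conclusions}

We have studied the optimization of linear Jastrow parameters without weighting factors, and have reached two conclusions.

\begin{enumerate}
\item Removing the weights does not make an optimization reliable. With perfect sampling, and with the ground state in the trial family, the unweighted variance can have exponentially many local minima and the energy can have arbitrarily high ones.

\item Both difficulties are avoided by relaxing the local energy and subtracting its unweighted mean. The resulting problem is convex, it retains the zero--variance property, and its self--consistent iteration satisfies the global error bound of Eq.~\ref{main}.
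\end{enumerate}

The strategy to which our bounds apply is:

\begin{enumerate}
\item Accumulate the unweighted means and covariances of $E_{\rm L}(0)$, $\ell$ and $\Gamma$, without limiting any local energies.
\item Minimize the convex function $F$ of Eq.~\ref{F}, with $\lambda$ and $\tau$ chosen as in Eq.~\ref{tau}.
\item Repeat with configurations drawn from the new wave function.
\end{enumerate}

The analysis assumes fixed nodes, a local potential and independent configurations. For an inexact family it places the energy near the variational minimum, and not exactly at it. Equation~\ref{main} holds for every such system, but we have proved that its constants are independent of size only in the cases of Eqs.~\ref{onebody} and~\ref{nosanow}. In particular, for delocalized orbitals and pair terms of fixed strength the quantity $b$ in Eq.~\ref{twobody} grows with $N$, and a polynomial bound for that case remains open. The numerical constants have not been optimized, and we have not tested the scheme numerically. Because it uses the same sums as the usual quartic variance minimization, it could be added to existing codes without changing the sampling.

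\begin{thebibliography}{99}

\bibitem{knr} P.~R.~C.~Kent, R.~J.~Needs, and G.~Rajagopal, Phys. Rev. B {\bf 59}, 12344 (1999); arXiv:cond-mat/9902300.

\bibitem{bressanini} D.~Bressanini, arXiv:2609.08453 (2026).

\bibitem{dn} N.~D.~Drummond and R.~J.~Needs, Phys. Rev. B {\bf 72}, 085124 (2005).

\bibitem{haupt} J.~P.~Haupt {\it et al.}, J. Chem. Phys. {\bf 158}, 224105 (2023); arXiv:2302.13683.

\bibitem{filip} M.-A.~Filip, E.~M.~C.~Christlmaier, J.~P.~Haupt, D.~Kats, P.~L\'opez R\'{\i}os, and A.~Alavi, arXiv:2506.04895 (2025).

\bibitem{trail} J.~R.~Trail, Phys. Rev. E {\bf 77}, 016703 (2008).

\bibitem{bmm} D.~Bressanini, G.~Morosi, and M.~Mella, J. Chem. Phys. {\bf 116}, 5345 (2002).

\bibitem{sorella} S.~Sorella, Phys. Rev. B {\bf 64}, 024512 (2001).

\bibitem{nightingale} M.~P.~Nightingale and V.~Melik-Alaverdian, Phys. Rev. Lett. {\bf 87}, 043401 (2001).

\bibitem{umrigar} C.~J.~Umrigar, J.~Toulouse, C.~Filippi, S.~Sorella, and R.~G.~Hennig, Phys. Rev. Lett. {\bf 98}, 110201 (2007).

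\bibitem{abrahamsen} N.~Abrahamsen, Z.~Ding, G.~Goldshlager, and L.~Lin, J. Comput. Phys. {\bf 513}, 113140 (2024).

\bibitem{grohs} P.~Grohs and D.~Nobile, arXiv:2606.26009 (2026).

\bibitem{vb} L.~Vandenberghe and S.~Boyd, SIAM Rev. {\bf 38}, 49 (1996).

\bibitem{barta} J.~Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).

\bibitem{mouchet} A.~Mouchet, J. Phys. A {\bf 38}, 1039 (2005); arXiv:quant-ph/0412121.

\bibitem{handy} C.~R.~Handy, arXiv:math-ph/0510071 (2005).

\bibitem{willems} J.~C.~Willems, IEEE Trans. Autom. Control {\bf 16}, 621 (1971).

\bibitem{dfvr} D.~P.~de~Farias and B.~Van~Roy, Oper. Res. {\bf 51}, 850 (2003).

\bibitem{berthier} E.~Berthier, J.~Carpentier, A.~Rudi, and F.~Bach, arXiv:2110.07396 (2021).

\bibitem{oliveira} R.~I.~Oliveira, Probab. Theory Relat. Fields {\bf 166}, 1175 (2016).

\bibitem{tropp} J.~A.~Tropp, Found. Comput. Math. {\bf 12}, 389 (2012).

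\bibitem{de} P.~Diaconis and M.~Shahshahani, J. Appl. Probab. {\bf 31A}, 49 (1994); P.~Diaconis and S.~N.~Evans, Trans. Am. Math. Soc. {\bf 353}, 2615 (2001).

\bibitem{wu} L.~Wu, Ann. Probab. {\bf 34}, 1960 (2006).

\bibitem{hkpv} J.~B.~Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, Probab. Surv. {\bf 3}, 206 (2006).

\bibitem{whg} A.~J.~Williamson, R.~Q.~Hood, and J.~C.~Grossman, Phys. Rev. Lett. {\bf 87}, 246406 (2001).

\end{thebibliography}
\end{document}
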